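\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ap}{\mathcal{A}_p}

\title[Dilations and translations of an arbitrary function]
{Dilations and translations of an arbitrary function and the Haar system in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astashkin and Terekhin determined when the dyadic dilations and translations of a first-order Haar chaos form a basis of $L^p$ equivalent to the Haar system. We study this problem for an arbitrary mean zero function $f$. For all $1<p<\infty$, every unconditional basis of this form is equivalent to the Haar system. For $1<p\le2$ and for $H^1_d$, such a basis arises exactly when a noncommutative symbol of $f$ is bounded together with its inverse. For $p>2$ a maximal inequality has to be added, and in $BMO_d$ the criterion is explicit. The Astashkin--Terekhin criterion for $p>2$ extends to finite sums of Haar chaoses, but not to all bounded $f$. Under a logarithmic smoothness condition with a sharp exponent, equivalence to the Haar basis means that the dual function of $f$ lies in $L^{\max(p,2)}$.
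\end{abstract}

\maketitle

\section{Introduction and main results}

The Haar system is the standard unconditional basis of $L^p[0,1]$, $1<p<\infty$ \cite[Theorem~2.c.5]{LT2}. Apart from the constant, it is produced from one function by dyadic changes of variable. This paper is about which other functions can play the same role.

Let $\A$ be the set of finite words in the letters $0,1$, including the empty word $\varnothing$. If $\alpha\in\A$ has length $|\alpha|=k$ and is the binary notation of the integer $j$, put $I_\alpha=(j2^{-k},(j+1)2^{-k}]$. Let $L_0^p$ be the subspace of mean zero functions in $L^p[0,1]$. For $f\in L^1_0$ set
$$
f_\alpha(t)=V^\alpha f(t):=f(2^kt-j)\quad(t\in I_\alpha),\qquad f_\alpha(t):=0\quad(t\notin I_\alpha).
$$
The family $\{f_\alpha\}$, ordered by $n=2^k+j$, is the \emph{system of dilations and translations} of $f$. The function $h=\chi_{(0,1/2]}-\chi_{(1/2,1]}$ generates the Haar system $\{h_\alpha\}$. Let $\A_d$ consist of the words with exactly $d$ ones. A series in $\{h_\alpha\}_{\alpha\in\A_d}$ is called a \emph{Haar chaos of order $d+1$}.

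The closest earlier work is that of Astashkin and Terekhin \cite{AT}, who assumed that $f$ is a chaos of order one. They proved that, for $p\ge2$, the system $\{f_\alpha\}$ is a basis of $L^p_0$ equivalent to the Haar system if and only if the generating function of the Haar coefficients of $f$ is invertible in an algebra of $\ell^p$-multipliers \cite[Theorem~1]{AT}. They also proved that for $1<p\le2$ this property does not depend on $p$ \cite[Theorem~2]{AT}. For more general $f$, conditions for the boundedness of the operator $h_\alpha\mapsto f_\alpha$ were found in \cite{AT18}, and conditions for the basis and Riesz basis properties in \cite{T08,T16}. Describing all $f$ for which this operator is bounded on $L^p$ is stated as an open problem in \cite[Section~2.2]{AT}. Our aim is to remove the assumption that $f$ is a first-order chaos.

We identify functions with their Haar series and multiply formal Haar series by the rule $h_\beta*h_\gamma=h_{\beta\gamma}$. This product is associative and has unit $h$. Put $T_ux=x*u$, so that $T_fh_\alpha=f_\alpha$. Throughout,
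$$
f=\sum_{\alpha\in\A}c_\alpha h_\alpha,\qquad c_\varnothing\ne0 .
$$
The last condition loses nothing: if $c_\varnothing=0$, then $h$ is orthogonal to every $f_\alpha$. The equations $f*g=g*f=h$ now determine, by recursion on the length of words, a unique formal series $g$. It is called the \emph{dual function} of $f$ (cf. \cite{T16}). The \emph{symbol} of $f$ is
$$
\hat f(Z)=\sum_{k=0}^\infty\ \sum_{|\alpha|=k}c_\alpha Z_{\alpha_1}\cdots Z_{\alpha_k}.
$$
We consider it on the set $\mathfrak B$ of pairs $Z=(Z_0,Z_1)$ of square matrices of the same, arbitrary, size with $\|Z_0^*Z_0+Z_1^*Z_1\|<1/2$.

Our first result shows that \cite[Theorem~2]{AT} needs no hypothesis on $f$.

\begin{theorem}\label{t1}
For any $f\in L^1_0$ the following are equivalent:

(a) $\{f_\alpha\}$ is an unconditional basis in at least one of the spaces $H^1_d$ and $L^p_0$, $1<p<\infty$;

(b) $f\in L^2$, and $\{f_\alpha\}$ is a basis equivalent to the Haar system in $H^1_d$ and in every $L^p_0$, $1<p\le2$;

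(c) the series $\hat f(Z)$ converges to an invertible matrix for each $Z\in\mathfrak B$, and
$\sup_{Z\in\mathfrak B}\bigl(\|\hat f(Z)\|+\|\hat f(Z)^{-1}\|\bigr)<\infty$.
\end{theorem}

That (c) describes Riesz bases in $L^2_0$ follows from Popescu's theory of the noncommutative Hardy algebra \cite{P}. The new point is that basis properties in any of the other spaces force this Hilbert space condition.

For $p>2$ more is needed. Given $x=\sum\xi_\alpha h_\alpha$ and $u\in L^2_0$, define
$$
R_\alpha x=\sum_{\beta\in\A}\xi_{\alpha\beta}h_\beta,\qquad
\Gamma_u^\alpha x=\sum_{\beta\gamma=\alpha,\ \gamma\ne\varnothing}\xi_\beta R_\gamma u,
$$
$$
M_ux(t)=\sup_{I_\alpha\ni t}\|\Gamma_u^\alpha x\|_2,\qquad
K(u)=\sup_{\alpha\in\A}\ \sup_{|\varepsilon_\gamma|\le1}\Bigl\|\sum_{\beta\gamma=\alpha}\varepsilon_\gamma R_\gamma u\Bigr\|_2 .
$$
We put $K(u)=\infty$ if $u\notin L^2$. Note that $M_ux(t)$ involves only the coefficients of $x$ along the branch of the dyadic tree leading to $t$.

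\begin{theorem}\label{t2}
For $2<p<\infty$ and any $f\in L^p_0$ the following are equivalent:

(i) $\{f_\alpha\}$ is a basis of $L^p_0$ equivalent to the Haar system;

(ii) $\{f_\alpha\}$ is an unconditional basis of $L^p_0$;

(iii) condition (c) of Theorem~\ref{t1} holds, and $\|M_fx\|_p+\|M_gx\|_p\lesssim\|x\|_p$ for all Haar polynomials $x$.

At the endpoint, $T_f$ is an isomorphism of $BMO_d$ if and only if $K(f)$ and $K(g)$ are finite.
\end{theorem}

Condition (iii) is less explicit than the multiplier condition of \cite[Theorem~1]{AT}, and one would like to extend that theorem itself. Let $\Ap$ be the space of formal series with finite norm
$$
\|x\|_{\Ap}=\Bigl(\sum_{\alpha\in\A}2^{-|\alpha|}|\xi_\alpha|^p\Bigr)^{1/p}.
$$

\begin{theorem}\label{t3}
Let $2\le p<\infty$, and let $f\in L^p_0$ be a finite sum of Haar chaoses of arbitrary orders. The following are equivalent:

(i) $\{f_\alpha\}$ is a basis of $L^p_0$ equivalent to the Haar system;

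(ii) $g\in L^p$, and for every $d\ge0$ both $\{f_\alpha\}_{\alpha\in\A_d}$ and $\{g_\alpha\}_{\alpha\in\A_d}$ are equivalent in $L^p$ to $\{h_\alpha\}_{\alpha\in\A_d}$;

(iii) the same holds for $d=0$;

(iv) $T_f$ and $T_g$ are bounded on $\Ap$.
\end{theorem}

For a first-order chaos this is \cite[Theorem~1]{AT}. For general $f$ the statement is false for every $p>2$. In Section~\ref{ex} we construct a Riesz basis with $f,g\in L^\infty$ which satisfies (ii) but not (i) for all $p>2$. We also show that (iv) is neither necessary nor sufficient for (i).

On the other hand, very little smoothness gives a simple criterion in the whole range of $p$, with no restriction on the Haar spectrum. Write $\Delta_kx=\sum_{|\alpha|=k}\xi_\alpha h_\alpha$ and $1/q+1/q'=1$.

\begin{theorem}\label{t4}
Let $1<p<\infty$ and $q=\max(p,2)$.

(a) Suppose that $f\in L^q_0$ and
\begin{equation}\label{smooth}
\Bigl\|f-\sum_{k<m}\Delta_kf\Bigr\|_q=O(m^{-2/q'}).
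\end{equation}
Then $\{f_\alpha\}$ is a basis of $L^p_0$ equivalent to the Haar system if and only if $g\in L^q$. For every $p$, this fails if $2/q'$ is replaced by a smaller number.

(b) Suppose that $\sum_kk\|\Delta_kf\|_p<\infty$. Then $\{f_\alpha\}$ is a basis of $L^p_0$ if and only if $g\in L^p$.
\end{theorem}

Both hypotheses hold for all H\"older functions and all functions of bounded variation, since for these $\|\Delta_kf\|_q$ decays exponentially. When $p=2$ and $f$ is a Haar polynomial, the criterion in (a) follows from a theorem of Jury, Martin and Shamovich \cite[Theorem~A]{JMS}. Part (b) is close to Terekhin's sufficient conditions for the basis property \cite{T08}, and we use his norm $\sum_k\|\Delta_ku\|_p$ in the proof.

Scalars are complex, and Haar polynomials have mean zero. The constants implied by $\lesssim$ and $\simeq$ may depend on the exponents.

\section{Preliminaries and auxiliary results}

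\subsection{The Haar multishift and its commutant}

Since $V^\alpha x=h_\alpha*x$, each $T_u$ commutes with all the operators $V^\alpha$. We call $T_u$ bounded on a space $X$ spanned by the Haar system if $\|x*u\|_X\le C\|x\|_X$ for Haar polynomials $x$, and we write $\|T_u\|_X$ for the best $C$. Each coefficient of $x*u$ depends on finitely many coefficients of $x$. Hence the continuous extension is still given by $x\mapsto x*u$. On $BMO_d$ we define $T_u$ by the same formula.

The intervals $I_\alpha$, $|\alpha|=k$, are disjoint, so
\begin{equation}\label{mult}
\|\Delta_kx*y\|_p=\|\Delta_kx\|_p\|y\|_p .
\end{equation}
Moreover, $\|x\|_{\Ap}^p=\sum_k\|\Delta_kx\|_p^p$ and $\mathcal A_2=L^2_0$. It follows that
\begin{equation}\label{hom}
\|T_{\Delta_ku}\|_{\Ap}=\|\Delta_ku\|_p,\qquad \|T_u\|_{L^2}\le\sum_k\|\Delta_ku\|_2 .
\end{equation}

In a factorization $\alpha\delta=\beta\gamma$, either $\beta$ begins with $\alpha$, or $\beta$ is a proper initial segment of $\alpha$. This gives the identity (cf. \cite[Lemma~4]{AT18})
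\begin{equation}\label{comm}
R_\alpha T_ux=T_uR_\alpha x+\Gamma_u^\alpha x .
\end{equation}

\subsection{Dyadic $H^1$- and $BMO$-spaces}

Let
$$
Px=\Bigl(\sum_\alpha|\xi_\alpha|^2\chi_{I_\alpha}\Bigr)^{1/2},\qquad x^\sharp(t)=\sup_{I_\alpha\ni t}\|R_\alpha x\|_2 .
$$
The spaces $H^1_d$ and $BMO_d$ are defined by the norms $\|Px\|_1$ and $\|x^\sharp\|_\infty$. We have $L^2_0\subset H^1_d\subset L^1_0$ and $\|Px\|_p\simeq\|x\|_p$ for $1<p<\infty$. For $2<p<\infty$ and $x\in L_0^2$ we also have $\|x^\sharp\|_p\simeq\|x\|_p$ \cite[Theorem~1.2.5]{M}.

\subsection{Haar chaoses}

Put $Q_dx=\sum_{\alpha\in\A_d}\xi_\alpha h_\alpha$. We call $Q_dx$ the \emph{component} of $x$ of index $d$. Indices add under the product $*$. Let $0_k$ be the word of $k$ zeros. The first part of the next lemma is essentially \cite[Lemma~2]{AT}.

\begin{lemma}\label{chaos}
Let $2\le p<\infty$.

(a) We have $\|x\|_{\Ap}\lesssim\|x\|_p$ and, uniformly in $d$,
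\begin{equation}\label{abs}
\Bigl\|\sum_{\alpha\in\A_d}|\xi_\alpha|\chi_{I_\alpha}\Bigr\|_p\lesssim\|Q_dx\|_{\Ap}.
\end{equation}

(b) If $x$ has at most $D$ nonzero components, then $\|x\|_p\lesssim D^{1/2-1/p}\|x\|_{\Ap}$.

(c) If $\|x*u\|_{\Ap}\le C\|x\|_{\Ap}$ for polynomials $x=Q_0x$, then this holds for all $x=Q_dx$ and all $d$. If, in addition, $u$ has only one nonzero component, then $\|T_u\|_{\Ap}\le C$.
\end{lemma}

\begin{proof}
The first inequality in (a) follows from $\sum|\xi_\alpha|^p\chi_{I_\alpha}\le(Px)^p$. Every word in $\A_d$ is uniquely of the form $\beta0_k$, where $\beta$ is empty if $d=0$ and ends in $1$ otherwise. Hence
\begin{equation}\label{split}
Q_dx=\sum_\beta V^\beta x^{(\beta)},\qquad x^{(\beta)}=Q_0x^{(\beta)},
\end{equation}
with pairwise disjoint intervals $I_\beta$. This reduces \eqref{abs} to $d=0$. In that case the function on the left equals $\sum_{k\le n}|\xi_{0_k}|$ on $(2^{-n-1},2^{-n}]$, and \eqref{abs} is Young's inequality for convolution with $(2^{-n/p})_{n\ge0}$.

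The triangle inequality in $L^{p/2}$, applied to $(Px)^2$, gives $\|x\|_p^2\lesssim\sum_d\|Q_dx\|_p^2$. Now (b) follows from \eqref{abs} and H\"older's inequality.

In (c), the series $V^\beta(x^{(\beta)}*u)$ arising from \eqref{split} have disjoint Haar spectra, and $\|V^\beta y\|_{\Ap}^p=2^{-|\beta|}\|y\|_{\Ap}^p$. This proves the first claim for polynomials, and Fatou's lemma extends it to series. If $u=Q_eu$, then $Q_{d+e}T_u=T_uQ_d$, and we sum $p$th powers over $d$.
\end{proof}

\subsection{The dual function and unconditional bases}

Let $h^\alpha(y)$ be the coefficient of $y$ at $h_\alpha$, and put $g^\alpha(y)=h^\alpha(y*g)$. These functionals are continuous on $L^1_0$. Since $f_\beta*g=h_\beta$, the system $\{g^\alpha\}$ is biorthogonal to $\{f_\alpha\}$. The next proof uses the classical averaging argument that extracts the diagonal of an operator (cf. \cite[Proposition~1.c.8]{LT1}).

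\begin{lemma}\label{unc}
Let $X$ be $H^1_d$ or $L^p_0$, $1<p<\infty$, and let $f\in X$. The following are equivalent:
(1) $\{f_\alpha\}$ is an unconditional basis of $X$;
(2) $\{f_\alpha\}$ is a basis of $X$ equivalent to the Haar system;
(3) $T_f$ and $T_g$ are bounded on $X$.
\end{lemma}

\begin{proof}
The maps $T_f$ and $T_g$ are mutually inverse, and the Haar system is an unconditional basis of $X$. Hence $(3)\Rightarrow(2)\Rightarrow(1)$.

Assume (1). For finite $F\subset\A$ and signs $\varepsilon_\alpha=\pm1$, the operators
$$
A_\varepsilon y=\sum_{\alpha\in F}\varepsilon_\alpha h^\alpha(y)h_\alpha,\qquad
B_\varepsilon y=\sum_{\alpha\in F}\varepsilon_\alpha g^\alpha(y)f_\alpha
$$
are uniformly bounded on $X$. We have $h^\alpha(f_\alpha)=c_\varnothing$ and $g^\alpha(h_\alpha)=1/c_\varnothing$. So, for a polynomial $x$ with spectrum in $F$, averaging over signs gives
$$
\mathbb E\,B_\varepsilon A_\varepsilon x=c_\varnothing^{-1}T_fx,\qquad
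\mathbb E\,A_\varepsilon B_\varepsilon T_fx=c_\varnothing x .
$$
Thus $\|T_fx\|_X\simeq\|x\|_X$. The range of $T_f$ is dense, so $T_f$ is an isomorphism of $X$. Its inverse is $T_g$.
\end{proof}

\section{Case $p=2$}

We first show that a very weak continuity property of $T_u$ already implies boundedness on $L^2$.

\begin{propos}\label{toL2}
Let $u\in L^1_0$, and suppose that $\|T_ux\|_1\le C\|x\|_\infty$ for all Haar polynomials $x$. Then $u\in L^2$ and $\|T_u\|_{L^2}\le\kappa C$, where $\kappa$ is an absolute constant.
\end{propos}

\begin{proof}
The operator $y\mapsto T_u(y-\int y)$ has norm at most $2C$ from the dyadic step functions of any fixed rank, with the uniform norm, into $L^1$. By Grothendieck's inequality in its lattice form \cite[Theorem~1.f.14]{LT2},
\begin{equation}\label{groth}
\Bigl\|\Bigl(\sum_k|T_ux_k|^2\Bigr)^{1/2}\Bigr\|_1\le\kappa_0C\Bigl\|\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}\Bigr\|_\infty
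\end{equation}
for finite families of Haar polynomials, with an absolute constant $\kappa_0$.

Fix a Haar polynomial $x\ne0$ that is constant on dyadic intervals of length $2^{-m}$. Let $\sigma t=2t\bmod1$. For $0\le k<N$ define
$$
E_k=\Bigl\{\sum_{0\le j\le k-m}|x\circ\sigma^j|^2\le2N\|x\|_2^2\Bigr\},\qquad x_k=\chi_{E_k}\cdot(x\circ\sigma^k).
$$
The set $E_k$ is a union of intervals $I_\alpha$ with $|\alpha|=k$, and $x_k$ is the sum of the corresponding functions $V^\alpha x$. Therefore
$$
T_ux_k=\chi_{E_k}\cdot\bigl((T_ux)\circ\sigma^k\bigr).
$$
The sets $E_k$ decrease. By considering the last one that contains a given point, we get
$$
\sum_{k<N}|x_k|^2\le2N\|x\|_2^2+m\|x\|_\infty^2 .
$$
The map $\sigma$ is ergodic. By Birkhoff's theorem, almost every $t$ belongs to all of $E_0,\dots,E_{N-1}$ once $N$ is large enough. A second application of that theorem gives
$$
\frac1N\sum_{k<N}|T_ux_k(t)|^2\to\|T_ux\|_2^2\in[0,\infty]\qquad\text{a.e.}
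$$
Divide \eqref{groth} by $\sqrt N$ and apply Fatou's lemma. The result is $\|T_ux\|_2\le\sqrt2\,\kappa_0C\|x\|_2$.
\end{proof}

\begin{remark}
Proposition~\ref{toL2} applies whenever $T_u$ is bounded on a space lying between $L_0^\infty$ and $L_0^1$. This includes $H_d^1$, $BMO_d$ and the mean zero part of any rearrangement invariant space.
\end{remark}

We next use the following noncommutative von Neumann inequality of Popescu \cite{P} (see also \cite[Section~3]{SSS}). Suppose that left multiplication by a series $\sum a_\alpha z^\alpha$ in two noncommuting variables has norm $C<\infty$ on $\ell^2(\A)$. Then, at every pair of matrices with $\|X_0X_0^*+X_1X_1^*\|<1$, the series of its homogeneous parts converges absolutely, and its sum has norm at most $C$.

\begin{propos}\label{symb}
The operators $T_f$ and $T_g$ are both bounded on $L^2$ if and only if condition (c) of Theorem~\ref{t1} holds.
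\end{propos}

\begin{proof}
In the orthonormal basis $e_\alpha=2^{|\alpha|/2}h_\alpha$, the operator $T_f$ is right multiplication by $\sum2^{-|\alpha|/2}c_\alpha z^\alpha$. Reversing all words turns it into a left multiplication. At $X_i=\sqrt2Z_i^{\top}$ the reversed series takes the value $\hat f(Z)^\top$. So if $T_f$ and $T_g$ are bounded, then $\hat f$ and $\hat g$ converge absolutely and are bounded on $\mathfrak B$. Their product is the identity, which gives (c).

Conversely, on the span of $\{e_\alpha:|\alpha|\le n\}$ let $A_ie_\alpha=2^{-1/2}e_{\alpha i}$ for $|\alpha|<n$, and $A_ie_\alpha=0$ for $|\alpha|=n$. Put $Z_i=A_i^\top$. Then $rZ\in\mathfrak B$ for $0<r<1$. Any product of more than $n$ factors $Z_i$ vanishes, so $\hat g(rZ)=\hat f(rZ)^{-1}$. The matrices $\hat f(Z)^\top$ and $\hat g(Z)^\top$ are the compressions of $T_f$ and $T_g$ to this span. Letting $r\to1$, we see that (c) bounds them uniformly in $n$.
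\end{proof}

\section{Case $p>2$}

As in \cite[Section~4]{AT}, we work with the sharp function. If $T_u$ is bounded on $L^2$, then \eqref{comm} gives the pointwise inequalities
\begin{equation}\label{point}
(T_ux)^\sharp\le M_ux+\|T_u\|_{L^2}\,x^\sharp,\qquad
M_ux\le(T_ux)^\sharp+\|T_u\|_{L^2}\,x^\sharp .
\end{equation}

\begin{propos}\label{max}
For $2<p<\infty$ and $u\in L^2_0$,
$$
\|T_u\|_{L^p}\simeq\|T_u\|_{L^2}+\sup_x\frac{\|M_ux\|_p}{\|x\|_p},
$$
where $x$ runs over nonzero Haar polynomials.
\end{propos}

\begin{proof}
Proposition~\ref{toL2} gives $\|T_u\|_{L^2}\le\kappa\|T_u\|_{L^p}$. It remains to take $L^p$-norms in \eqref{point}.
\end{proof}

\begin{lemma}\label{comp}
Let $2<p<\infty$, $a=1/2-1/p$ and $u=\sum_{d<D}Q_du$. Then
$$
\|T_u\|_{L^2}\lesssim D\|T_u\|_{\Ap},\qquad
\|T_u\|_{L^p}\lesssim D^a\bigl(\|T_u\|_{\Ap}+\|T_u\|_{L^2}\bigr).
$$
\end{lemma}

\begin{proof}
Let $\nu(\alpha)$ be the number of ones in $\alpha$. The mean of $2^{-\nu(\alpha)}$ over words of length $k$ is $(3/4)^k$. Hence the support of $\Delta_ku$ has measure at most $\pi_k=\min(1,2^D(3/4)^k)$. By \eqref{hom} and H\"older's inequality,
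$$
\|T_u\|_{L^2}\le\sum_k\pi_k^a\|\Delta_ku\|_p\lesssim D\|u\|_{\Ap}\le D\|T_u\|_{\Ap}.
$$

For a Haar polynomial $x$ and $s\ge0$, put $Y_s=\sum_{(s-1)D\le d<(s+1)D}Q_dx$. Since $R_\gamma u=0$ when $\nu(\gamma)\ge D$, we have $\Gamma_u^\alpha x=\Gamma_u^\alpha Y_s$ whenever $sD\le\nu(\alpha)<(s+1)D$. Thus $(M_ux)^p\le\sum_s(M_uY_s)^p$. Both $Y_s$ and $T_uY_s$ have at most $3D$ nonzero components. So \eqref{point} and Lemma~\ref{chaos}(b) give
$$
\|M_uY_s\|_p\lesssim D^a\bigl(\|T_u\|_{\Ap}+\|T_u\|_{L^2}\bigr)\|Y_s\|_{\Ap}.
$$
Finally, $\sum_s\|Y_s\|_{\Ap}^p\le2\|x\|_{\Ap}^p\lesssim\|x\|_p^p$, and Proposition~\ref{max} applies.
\end{proof}

Applying the lemma to $\Delta_ku$ with $D=k+1$ and using \eqref{hom}, we obtain the following.

\begin{corollary}\label{wien}
For $2\le p<\infty$,
$$
\|T_u\|_{L^p}\lesssim\sum_{k\ge0}(k+1)^{1/2-1/p}\|\Delta_ku\|_p .
$$
\end{corollary}

The dual function of a finite sum of chaoses usually has infinitely many components, a difficulty that does not occur for first-order chaoses. We show that these components must decay geometrically. The argument is in the spirit of Datko's stability theorem \cite{D}.

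\begin{propos}\label{fin}
Let $2\le p<\infty$ and $f=\sum_{d<D}Q_df$. Suppose that
$$
\|x*f\|_{\Ap}+\|x*g\|_{\Ap}\le C\|x\|_{\Ap}
$$
for all polynomials $x=Q_0x$. Then $T_f$ and $T_g$ are bounded on $\Ap$ and on $L^p$.
\end{propos}

\begin{proof}
Norms without a subscript are those of $\Ap$. Applying Lemma~\ref{chaos}(c) to each $Q_df$, we get $\|T_f\|\le CD$. The same lemma gives $\|z*g\|\le CD\|z\|$ whenever $z$ has at most $D$ nonzero components.

Fix a polynomial $x=Q_0x$. Put $y=x*g$, $y_n=\sum_{d\ge n}Q_dy$ and $t_n=\|y_n\|^p$. For $n\ge D$ we have
$$
z:=y_n*f=x-(y-y_{n-D})*f-(y_{n-D}-y_n)*f .
$$
The nonzero components of $z$ have indices at least $n$. Those of the first two terms on the right have indices less than $n$. Therefore
$$
z=-\sum_{n\le d<n+D}Q_d\bigl((y_{n-D}-y_n)*f\bigr).
$$
Since $y_n=z*g$, it follows that $t_n\le B(t_{n-D}-t_n)$ with $B=(CD)^{2p}$. That is,
$$
t_n\le\frac{B}{B+1}\,t_{n-D}.
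$$
Also $t_0\le C^p\|x\|^p$ and $Q_ny=x*Q_ng$. Hence $\|x*Q_ng\|\le C'\theta^n\|x\|$, with $C'$ and $\theta<1$ independent of $x$ and $n$. By Lemma~\ref{chaos}(c), $\|T_{Q_ng}\|\le C'\theta^n$. So $T_g$ is bounded on $\Ap$, which settles the case $p=2$.

For $p>2$, Lemma~\ref{comp} shows that $T_f$ is bounded on $L^p$ and that $\|T_{Q_ng}\|_{L^p}\lesssim C'(n+1)^{3/2}\theta^n$. Summing over $n$ completes the proof.
\end{proof}

In $BMO_d$ no separate $L^2$-condition is needed, and the commutant of the Haar multishift has an explicit description. For first-order chaoses it was found in \cite[Proposition~3]{AT}.

\begin{propos}\label{bmo}
For every formal series $u$,
$$
2^{-1/2}K(u)\le\|T_u\|_{BMO_d}\le2K(u).
$$
\end{propos}

\begin{proof}
If $|\varepsilon_\gamma|\le1$, the polynomial $x=\sum_{\beta\gamma=\alpha}\varepsilon_\gamma h_\beta$ satisfies $\|x\|_{BMO_d}\le\sqrt2$. By \eqref{comm}, $R_\alpha T_ux=\sum_{\beta\gamma=\alpha}\varepsilon_\gamma R_\gamma u$. This proves the lower bound.

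Now let $K=K(u)<\infty$ and $u=\sum\eta_\gamma h_\gamma$. The coefficient of $R_\gamma u$ at $h$ is $\eta_\gamma$, so $\sum_{\beta\gamma=\alpha}|\eta_\gamma|\le K$ for each $\alpha$. Averaging over $|\alpha|=n$ and letting $n\to\infty$, we get $\sum_\gamma2^{-|\gamma|}|\eta_\gamma|\le K$. By the Cauchy--Schwarz inequality,
$$
\|T_ux\|_2^2\le K\sum_{\beta,\gamma}2^{-|\beta|-|\gamma|}|\xi_\beta|^2|\eta_\gamma|\le K^2\|x\|_2^2 .
$$
Also $|\xi_\beta|\le\|x\|_{BMO_d}$, whence $M_ux\le K\|x\|_{BMO_d}$. The upper bound follows from \eqref{point}.
\end{proof}

\section{Case $p<2$}

Boundedness of $T_u$ on $L^p$ is known to pass to smaller exponents \cite[Theorems~4 and~8]{AT18}. The Calder\'on--Zygmund decomposition shows that it is enough to test on bounded functions.

\begin{propos}\label{down}
Let $1<r<p<\infty$, and suppose that $\|T_ux\|_p\le\|x\|_\infty$ for all Haar polynomials $x$. Then $\|T_u\|_{L^r}\lesssim1$.
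\end{propos}

\begin{proof}
Let $x$ be a Haar polynomial with $\|x\|_r=1$. For $j\ge0$, let $\mathcal J_j$ be the family of maximal dyadic intervals on which the mean of $|x|$ exceeds $2^j$. Put $\mathcal J_{-1}=\{(0,1]\}$. The union $\Omega_j$ of $\mathcal J_j$ has measure at most $2^{-jr}$. Set $b_j=\sum_{J\in\mathcal J_j}(x-x_J)\chi_J$, where $x_J$ is the mean of $x$ on $J$. Then $b_{-1}=x$ and $|x-b_j|\le2^{j+1}$.

Consequently, $b_j-b_{j+1}$ is a sum of functions $V^\alpha y^{(\alpha)}$, $I_\alpha\in\mathcal J_j$, where the $y^{(\alpha)}$ are Haar polynomials bounded by $2^{j+3}$. As $T_u$ commutes with $V^\alpha$,
$$
\|T_u(b_j-b_{j+1})\|_p\le2^{j+3}|\Omega_j|^{1/p}\le8\cdot2^{j(1-r/p)} .
$$
Hence $\|T_u(x-b_n)\|_p\lesssim2^{n(1-r/p)}$ for $n\ge0$. Since $T_ub_n$ vanishes outside $\Omega_n$,
$$
|\{|T_ux|>2^n\}|\le|\Omega_n|+2^{-np}\|T_u(x-b_n)\|_p^p\lesssim2^{-nr}.
$$
Thus the operator $y\mapsto T_u(y-\int y)$ on dyadic step functions has weak type $(r,r)$ for all $r\in(1,p)$. The Marcinkiewicz theorem finishes the proof.
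\end{proof}

\begin{corollary}\label{less}
For every $u\in L^1_0$ and $1<p<2$,
$$
\|T_u\|_{H^1_d}\simeq\|T_u\|_{L^p}\simeq\|T_u\|_{L^2}.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{toL2}, the last norm is dominated by each of the other two. Proposition~\ref{down} gives $\|T_u\|_{L^p}\lesssim\|T_u\|_{L^2}$. The bound $\|T_u\|_{H^1_d}\lesssim\|T_u\|_{L^2}$ for arbitrary $u\in L^2_0$ is obtained from the atomic decomposition in the first part of the proof of \cite[Proposition~4]{AT}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
By Lemma~\ref{unc} and Proposition~\ref{toL2}, condition (a) of Theorem~\ref{t1} implies that $T_f$ and $T_g$ are bounded on $L^2$. By Proposition~\ref{symb}, this property is equivalent to (c). By Corollary~\ref{less} and Lemma~\ref{unc}, it implies (b), and (b) implies (a).

Theorem~\ref{t2} follows from Lemma~\ref{unc} and Proposition~\ref{symb}, together with Propositions~\ref{max} and~\ref{bmo} applied to $u=f$ and $u=g$.
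\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Under (i), both $T_f$ and $T_g$ are isomorphisms of $L^p_0$. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii). By Lemma~\ref{chaos}(a), condition (iii) implies the hypothesis of Proposition~\ref{fin}. So does (iv). That proposition yields (iv) and, by Lemma~\ref{unc}, also (i).
\end{proof}

For Theorem~\ref{t4} we need an inversion lemma. Given $1<r<\infty$ and $0\le s\le1$, write
$$
|u|_s=\sum_{k\ge0}(k+1)^s\|\Delta_ku\|_r,\qquad b_k=\|\Delta_kg\|_r,
$$
$$
\tau_m=\sum_{k\ge m}\|\Delta_kf\|_r,\qquad\delta_n=\sum_{k<n}b_k\tau_{n-k}.
$$

\begin{lemma}\label{inv}
If $|f|_s<\infty$ and $\delta_n<1$ for some $n\ge1$, then $|g|_s<\infty$.
\end{lemma}

\begin{proof}
Let $G=\sum_{k<n}\Delta_kg$. The products $\Delta_kg*\Delta_lf$ with $k+l<n$ add up to $h$. Hence
$$
G*f=h-\rho,\qquad\rho=-\sum_{k<n}\ \sum_{l\ge n-k}\Delta_kg*\Delta_lf .
$$
By \eqref{mult}, the norm $|\cdot|_s$ is submultiplicative, $|\rho|_s<\infty$ and $|\rho|_0\le\delta_n<1$. The inequality $(k_1+\dots+k_j+1)^s\le\sum_i(k_i+1)^s$ gives $|\rho^{*j}|_s\le j|\rho|_s|\rho|_0^{j-1}$. So $g=\sum_{j\ge0}\rho^{*j}*G$ has finite norm.
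\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(a) If $\{f_\alpha\}$ is a basis equivalent to the Haar system, then $T_g$ is bounded on $L^p$ and on $L^2$. Hence $g=T_gh\in L^q$.

Conversely, let $g\in L^q$. Take $r=q$ and $s=1/2-1/q$. By Lemma~\ref{chaos}(a), \eqref{smooth} and H\"older's inequality,
$$
\sum_{m\le k<2m}\|\Delta_kf\|_q\le m^{1/q'}\Bigl(\sum_{k\ge m}\|\Delta_kf\|_q^q\Bigr)^{1/q}=O(m^{-1/q'}).
$$
Thus $\tau_m=O(m^{-1/q'})$, and $|f|_s<\infty$ because $s<1/q'$. Lemma~\ref{chaos}(a) also gives $(b_k)\in\ell^q$, whence $\sum_{k<N}b_k=o(N^{1/q'})$. Therefore
$$
\sum_{n=1}^N\delta_n\le\sum_{k<N}b_k\cdot\sum_{m=1}^N\tau_m=o(N^{1/q'})\,O(N^{1/q})=o(N).
$$
So $\delta_n<1$ for some $n$, and $|g|_s<\infty$ by Lemma~\ref{inv}. By Corollary~\ref{wien}, $T_f$ and $T_g$ are bounded on $L^q$. By Corollary~\ref{less}, they are bounded on $L^p$, and Lemma~\ref{unc} applies. Sharpness is shown in Example~\ref{sharp}.

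(b) Take $r=p$ and $s=0$. If $g\in L^p$, then $b_k\to0$. The same holds if $\{f_\alpha\}$ is a basis, because the $k$th block in the expansion of $h$ is $\Delta_kg*f$, of norm $b_k\|f\|_p$. It remains to show that $b_k\to0$ implies both properties.

By hypothesis $(\tau_m)\in\ell^1$, so $\delta_n\to0$. Lemma~\ref{inv} gives $\sum b_k<\infty$, and in particular $g\in L^p$. Let $y\in L^p_0$ and $z=y*g$. Then
$$
\epsilon_k:=\|\Delta_kz\|_p\le\sum_{j\le k}\|\Delta_jy\|_p\,b_{k-j}\to0 .
$$
A partial sum of $\sum g^\alpha(y)f_\alpha$ that ends at a word of length $n$ consists of $\sum_{k<n}\Delta_kz*f$ and the restriction of $\Delta_nz*f$ to an interval. Since $z*f=y$, its $L^p$-distance from $\sum_{k<n}\Delta_ky$ is at most
$$
\sum_{k<n}\epsilon_k\tau_{n-k}+\epsilon_n\|f\|_p\to0 .
$$
So the series converges to $y$. The expansion is unique by biorthogonality.
\end{proof}

\section{Some final remarks and examples}\label{ex}

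The first two examples show that Theorem~\ref{t3} does not extend to arbitrary functions.

\begin{example}
\emph{There is a function $f$ with $f,g\in L^\infty$ such that $\{f_\alpha\}$ is a Riesz basis of $L_0^2$ and, for every $p>2$, condition (ii) of Theorem~\ref{t3} holds while (i) fails.}

For $m\ge1$ let $N=2^m$ and $w=0_{2m-1}1$. Let $S_m$ consist of the words $\beta w$ such that $|\beta|<N$ and $\beta$ does not contain $w$ as a block. In such a word, $w$ occurs only at the end. Hence the intervals $I_\gamma$, $\gamma\in S_m$, are disjoint, and $u_m=\sum_{\gamma\in S_m}h_\gamma$ satisfies $\|u_m*y\|_\infty\le\|y\|_\infty$. There are $N$ nonzero terms $\Delta_ku_m$, each of $L^2$-norm at most $1/N$. So $\|T_{u_m}\|_{L^2}\le1$ by \eqref{hom}. Put
$$
u=\sum_{m\ge1}\frac{u_m}{2m^2},\qquad f=h-u,\qquad g=\sum_{j\ge0}u^{*j}.
$$
Since $\sum(2m^2)^{-1}<1$, we have $f,g\in L^\infty$, and $T_f$ is invertible on $L^2_0$.

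Let $x=Q_dx$. Then \eqref{abs} gives $\|x*f\|_p+\|x*g\|_p\lesssim\|x\|_p$. Also $Q_d(x*f)=Q_d(x*g)=x$, because $Q_0u=0$. Thus (ii) holds, uniformly in $d$.

Now let $x=\sum_{|\alpha|<N}h_\alpha$, so that $\|x\|_p\simeq N^{1/2}$. The coefficient of $x*u_m$ at $\beta w\in S_m$ is $|\beta|+1$. For $j<N$, at least $2^j(1-jN^{-2})\ge2^{j-1}$ words of length $j$ avoid $w$. All coefficients of $x$ and $u$ are nonnegative, so
$$
\|x*u\|_p^p\gtrsim\|x*u\|_{\Ap}^p\ge(2m^2)^{-p}\sum_{j<N}\frac{(j+1)^p}{2N^2}\gtrsim m^{-2p}N^{p-1}.
$$
Hence $\|T_u\|_{L^p}\gtrsim m^{-2}2^{m(1/2-1/p)}$ for all $m$, and $T_f$ is unbounded on $L^p$.
\end{example}

\begin{example}
\emph{For each $p>2$, neither of the conditions (i) and (iv) of Theorem~\ref{t3} implies the other for general $f\in L^p_0$.}

Let $r_k=\sum_{|\alpha|=k}h_\alpha$ be the Rademacher functions, and put
$$
v_N=N^{-1/p}\sum_{j<N}2^{j/p}\,h_{0_j1}*r_{N-j},\qquad v=\sum_{m\ge1}\frac{v_{2^m}}{2m^2}.
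$$
Then $v_N=\Delta_{N+1}v_N$ and $\|v_N\|_p\le1$. By \eqref{hom}, $T_v$ has norm less than $1$ on $\Ap$ and on $L^2$. So $f=h-v$ satisfies (iv) and generates a Riesz basis. Take $N=2^m$ and $x=\sum_{k<2N}2^{k/p}h_{0_k}$, so that $\|x\|_p\simeq N^{1/p}$. For $N\le n<2N$, the function $P(x*v_N)$ equals $2^{n/p}N^{1/2-1/p}$ on $I_{0_n1}$. All coefficients are nonnegative, so $\|x*v\|_p\gtrsim m^{-2}N^{1/2}$. Thus (i) fails.

For the other direction we use Rademacher sums (cf. \cite{AT18a}). Let $f=\sum a_kr_k$, where $a(z)=\sum a_kz^k$ is invertible in $H^\infty$ of the unit disk and $(a_k)\notin\ell^{p'}$. For instance, add a large constant to $\sum_m m^{-2}2^{-m/2}z^{2^m}\varphi_m(z)$, where $\varphi_m$ is the Rudin--Shapiro polynomial with $2^m$ terms. Along each branch of the dyadic tree, $T_f$ convolves the coefficients with $(a_k)$. Hence $P(T_fx)\le\|a\|_{H^\infty}Px$. The same holds for $g$ with $1/a$ in place of $a$, so (i) holds. On the span of the $r_k$ in $\Ap$, however, $T_f$ is convolution with $(a_k)$ on $\ell^p$. Its boundedness would force $(a_k)\in\ell^{p'}$, so (iv) fails.
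\end{example}

\begin{example}\label{sharp}
The functions of \cite[Example~2]{AT} show that the exponent in \eqref{smooth} is sharp. Let $q\ge2$ and $0<\theta<1/q'$. Define $f=\sum a_kh_{0_k}$ by $\sum a_kz^k=(1-2^{1/q}z)^\theta$. Then $\|\Delta_kf\|_q\simeq(k+1)^{-1-\theta}$ and $\|\Delta_kg\|_q\simeq(k+1)^{\theta-1}$. By Lemma~\ref{chaos}(a), $g\in L^q$, and the left side of \eqref{smooth} is of order $m^{-\theta-1/q'}$.

On first-order chaoses, $T_g$ corresponds to convolution on $\ell^q$ with a positive nonsummable sequence. So $T_g$ is unbounded on $L^q$. For $q=2$ it is then unbounded on every $L^p$, by Proposition~\ref{toL2}. Finally, $\theta+1/q'$ can be arbitrarily close to $2/q'$.
\end{example}

\begin{example}
Let $f=h-\lambda h_{(0)}-\mu h_{(1)}$. Up to a factor, this is the general function with $c_\varnothing\neq0$ that is constant on the quarters of $(0,1]$. By \eqref{mult}, $\|\Delta_kg\|_r^r=\bigl((|\lambda|^r+|\mu|^r)/2\bigr)^k$. By Theorem~\ref{t4}, $\{f_\alpha\}$ is a basis of $L^p_0$ if and only if $|\lambda|^p+|\mu|^p<2$. It is a basis equivalent to the Haar system if and only if $|\lambda|^q+|\mu|^q<2$, where $q=\max(p,2)$. By Lemma~\ref{unc}, all the remaining bases in this family are conditional.
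\end{example}

\begin{remark}
For an arbitrary Riesz basis $\{f_\alpha\}$, the critical exponent can be found by testing on bounded functions. Let $p_0\in[2,\infty]$ be the supremum of those $p$ for which $\|T_fx\|_p+\|T_gx\|_p\lesssim\|x\|_\infty$ on Haar polynomials. By Proposition~\ref{down} and Lemma~\ref{unc}, $\{f_\alpha\}$ is a basis of $L^p_0$ equivalent to the Haar system for all $1<p<p_0$ and for no $p>p_0$.
\end{remark}

\end{document}
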